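\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{alg}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

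\title[Residual resultants via classical matrices]{Residual resultants of
local complete intersections via classical resultant matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Residual resultant, determinantal formula, Macaulay matrix,
linkage, implicitization}

\begin{document}

\begin{abstract}
We express the residual resultant over $\PP^1\times\PP^1$ as a single
determinant, for any three bidegrees and any finite local complete
intersection base scheme. The determinant is a minor of a matrix that depends
only on the bidegrees. We also show that a Macaulay matrix of explicit degree
computes the residual resultant of any local complete intersection in a
product of projective spaces, in any characteristic. For the systems on
$\PP^1\times\PP^1$ studied by Duarte and Seceleanu we find all the degrees in
which this matrix represents the residual resultant.
\end{abstract}

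\maketitle

\section{Introduction}

Suppose that $m+1$ forms on a variety of dimension $m$ are required to vanish
on a subscheme $Z$. Their \emph{residual resultant} detects whether they still
have a common zero after $Z$ has been blown up. Bus\'e, Elkadi and Mourrain
\cite{BEM} defined it and computed it for complete intersections in projective
space. Bus\'e \cite{Bus,BusT} treated local complete intersections (lci) which
are arithmetically Cohen--Macaulay of codimension two. Duarte and Seceleanu
\cite{DS} treated finite lci subschemes of $Q=\PP^1\times\PP^1$. They build an
Eagon--Northcott complex from a virtual Hilbert--Burch resolution of $Z$. Their
main result \cite[Proposition 4.13]{DS} gives the residual resultant as the
greatest common divisor of the maximal minors of the first differential, taken
in a bidegree inside a regularity region.

We improve this result in three directions. Let $\cG$ be the ideal sheaf of
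$Z$, let $d_i$ be the degrees of the forms, and let $\sigma=\sum d_i$.

First, one determinant suffices. For any three bidegrees we give a square
matrix $M$, independent of $Z$, with the following property. If $Z\subset Q$
is lci of length $z$, then deleting $z$ suitable rows and $z$ suitable columns
of $M$ leaves a matrix whose determinant is exactly the residual resultant
(Theorem~\ref{thm:square}). Neither syzygies nor greatest common divisors are
needed. If all three bidegrees are $(a,b)$, the determinant has order $2ab-z$,
the least possible for a matrix with multilinear entries.

Second, the restrictions on dimension and codimension can be removed. For an
arbitrary lci subscheme of a product of projective spaces, reduced or not, the
residual resultant is the greatest common divisor of the largest nonzero minors
of the ordinary Macaulay matrix in an explicit degree
(Theorem~\ref{thm:macaulay}). This is Macaulay's classical degree if $Z$ is
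finite, or has isolated singularities in characteristic zero. In general a
correction term is needed, and ours is asymptotically sharp for curves in
$\PP^3$ (Example~\ref{ex:sharp}).

Third, under the hypotheses of \cite{DS} we find the whole range of valid
degrees. The Macaulay matrix of bidegree $\nu$ represents the residual
resultant, in the sense of Definition~\ref{def:rep}, if and only if
\[
\nu\ge d_i+d_j-(1,1)\ \text{ for all } i\neq j
\qquad\text{and}\qquad H^0\bigl(\cG(\sigma-(2,2)-\nu)\bigr)=0
\]
(Theorem~\ref{thm:region}). A modified matrix handles finite subschemes of $Q$
which are not lci (Proposition~\ref{prop:nonlci}). For those we do not claim a
square formula.

Several earlier ideas enter the proofs. Resultant formulas from direct images
of Koszul complexes are developed in \cite{GKZ,WZ}; see \cite{GZ} for their
computation. When $Z$ is empty, determinantal formulas for mixed systems on $Q$
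are known \cite{BMT}. The deletion of rows and columns from resultant matrices
appears in the theory of subresultants \cite{Cha,Sza} and in \cite{KSY}, and
minors of Dixon's matrix are known to be exact for certain monomial base
schemes with equal bidegrees \cite{Chi,CK}. For smooth
$Z\subset\PP^m_{\mathbb C}$, Ein, H\`a and Lazarsfeld \cite{EHL} proved that an
ideal cutting out $Z$ is saturated from Macaulay's degree onward. We follow
their use of the blow-up and of Nakano vanishing. To reach all lci schemes we
prove an effective form of a vanishing theorem of Bhatt, Blickle, Lyubeznik,
Singh and Zhang \cite{BBLSZ2}.

Section~\ref{s:res} sets up residual resultants and gives a cohomological
criterion for computing them. Section~\ref{s:van} proves the vanishing
statements we need, and Section~\ref{s:comp} contains the main theorems.
Section~\ref{s:imp} returns to implicitization, which motivated \cite{DS}.
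Examples are collected in Section~\ref{s:ex}.

The field $k$ is algebraically closed, of any characteristic unless stated
otherwise. Multidegrees are compared entrywise. Formulas for resultants are
understood up to a nonzero scalar.

\section{A residual resultant for products of projective spaces}\label{s:res}

Let $X=\PP^{m_1}\times\dots\times\PP^{m_r}$, with $\mathbb Z^r$-graded
coordinate ring $R$. Put $\mm=(m_1,\dots,m_r)$, $m=\sum m_j$ and
$\one=(1,\dots,1)$, so that $\omega_X=\cO(-\mm-\one)$. The K\"unneth formula
gives
\begin{equation}\label{eq:kod}
H^q(X,\cO(-\ell))=0\qquad\text{for } q<m \text{ and } \ell\ge\one .
\end{equation}
Let $Z\subset X$ be a subscheme of codimension at least two, with ideal sheaf
$\cG$. Fix nonzero $d_0,\dots,d_m\in\N^r$, and write $d_I=\sum_{i\in I}d_i$
and $\sigma=d_0+\dots+d_m$. For each $i$ fix a finite-dimensional vector space
$V_i$ with a linear map to $H^0(\cG(d_i))$ whose image generates $\cG(d_i)$.
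One may take $V_i=H^0(\cG(d_i))$, or the space of coefficients of a combination
of given generators, as in \cite[Section 4]{DS}. Let $C$ be the coordinate ring
of $\A=V_0\times\dots\times V_m$, and let $F_i\in R_{d_i}\otimes C$ be the
universal forms.

Let $\pi:Y\to X$ be a projective birational morphism from an integral variety
such that $\cG\cO_Y=\cO_Y(-E)$ is invertible. Unless stated otherwise, $Y$ is
the blow-up of $Z$. We omit $\pi^*$ from the notation for twists. The space
$V_i$ generates the line bundle $\cO_Y(D_i)=\cO_Y(d_i)(-E)$. Hence the zero
scheme $W\subset Y\times\A$ of $F_0,\dots,F_m$, viewed as sections of these
bundles, is a vector subbundle of corank $m+1$ over $Y$. In particular $W$ is
integral of dimension $\dim\A-1$, and the Koszul complex of these sections
resolves $\cO_W$. Let $\tau:W\to\A$ be the projection. We always assume that
$\tau(W)$ is a hypersurface, since otherwise there is no resultant to compute.

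\begin{definition}
The \emph{residual resultant} $\Res\in C$ is an equation of the divisor
$\tau_*[W]$. That is, it is the irreducible equation of $\tau(W)$ raised to the
degree of $W$ over $\tau(W)$.
\end{definition}

This does not depend on $Y$, because the part of $W$ over $X\setminus Z$ is
dense. One has $\Res(f)=0$ exactly when $f=(f_0,\dots,f_m)$ has a zero on $Y$.
The class of the projectivization of $W$ is $\prod(D_i+\zeta_i)$, where
$\zeta_i$ is the hyperplane class of the projective space of $V_i$. So the
degree of $\Res$ in the coefficients of $F_i$ is the intersection number
$N_i=\prod_{j\ne i}D_j$. Under the very ampleness hypotheses of
\cite[Proposition 1]{BEM} and \cite[Proposition 2.4]{DS}, the irreducible
resultant defined there has these same degrees, and therefore equals $\Res$.

\begin{definition}\label{def:rep}
A map of finite free $C$-modules \emph{represents} $\Res$ if its specialization
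at $f\in\A$ is surjective exactly when $\Res(f)\neq0$, and the greatest common
divisor of its maximal minors is $\Res$.
\end{definition}

We set $\cG^t=\cO_X$ for $t\le0$. The following facts are standard.

\begin{lemma}\label{lem:blowup}
If $Z$ is lci of pure codimension $c$, then its blow-up $Y$ equals $\PP(\cG)$
and is Gorenstein, with $\omega_Y=\pi^*\omega_X((c-1)E)$. Moreover
$R\pi_*\cO_Y(-tE)=\cG^t$ for all $t\ge 1-c$.
\end{lemma}

\begin{proof}
Near a point of $Z$, a regular sequence generating $\cG$ defines a flat map to
affine $c$-space with lci fibers. The statements follow by flat base change
from the blow-up of the origin. The local isomorphisms glue, since they are the
natural ones away from $Z$.
\end{proof}

For a line bundle $\cL$ on $Y$ put $\cL_I=\cL(-\sum_{i\in I}D_i)$.
Multiplication by the $F_i$ defines
\[
\Sigma_{\cL}:\bigoplus_{i=0}^m H^0(\cL_{\{i\}})\otimes C\longrightarrow
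H^0(\cL)\otimes C .
\]
The next criterion is a version of Cayley's method \cite[Chapter 3]{GKZ}.

\begin{proposition}\label{prop:criterion}
Assume that $H^q(Y,\cL_I)=0$ whenever $1\le |I|\le m$ and
$q\ge\max\{1,|I|-1\}$. Then
\[
\coker\Sigma_\cL(f)\cong H^m(Y,\cL_{\{0,\dots,m\}})
\qquad\text{whenever }\Res(f)\ne0,
\]
and $\Sigma_\cL$ represents $\Res$ if and only if this space is zero.
\end{proposition}

\begin{proof}
The Koszul complex of $f$ on $Y$, twisted by $\cL$, has a hypercohomology
spectral sequence with
\[
E_1^{-p,q}=\bigoplus_{|I|=p}H^q(Y,\cL_I).
\]
By hypothesis the only possible term of total degree $0$ is $E_1^{0,0}$. The
only possible terms of total degree $-1$ are $E_1^{-1,0}$ and $E_1^{-m-1,m}$,
and the latter receives no differential. If $\Res(f)\neq0$, the complex is
exact. The differential on page $m+1$ is then an isomorphism from
$E_1^{-m-1,m}$ to $E_2^{0,0}=\coker\Sigma_\cL(f)$. This proves the first
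assertion and the necessity in the second.

Now suppose that $E_1^{-m-1,m}=0$. The same spectral sequence for the Koszul
resolution of $\cL|_W$ on $Y\times\A$ gives
$\coker\Sigma_\cL\cong H^0(W,\cL|_W)$. This module is supported in $\tau(W)$.
At the generic point of $\tau(W)$ it is a one-dimensional vector space over the
function field of $W$, so its length there is the degree of $W$ over $\tau(W)$.
Its support is thus exactly $\tau(W)$, which proves the statement about
specializations. Over a discrete valuation ring, the length of a torsion
cokernel is the valuation of the ideal of maximal minors. Localizing at the
height one primes of $C$ proves the statement about minors.
\end{proof}

\section{Vanishing theorems for the base scheme}\label{s:van}

\subsection{Points in $\PP^1\times\PP^1$}

\begin{lemma}\label{lem:points}
Let $X=Q$ and $i\neq j$. Suppose that $\eta\ge d_i-\one$, $\eta\ge d_j-\one$
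and $\eta\not\le d_i+d_j-(2,2)$. Then $R_\eta\to H^0(\cO_{Z'}(\eta))$ is
surjective for every subscheme $Z'\subseteq Z$.
\end{lemma}

\begin{proof}
Since $Z$ is finite, general members of $V_i$ and $V_j$ define a finite
complete intersection $\Gamma\supseteq Z$. There is an exact sequence
\[
0\to\cO(\eta-d_i-d_j)\to\cO(\eta-d_i)\oplus\cO(\eta-d_j)\to\cI_\Gamma(\eta)\to0 .
\]
The middle term has no $H^1$ and the left term has no $H^2$, so
$H^1(\cI_\Gamma(\eta))=0$. Thus $R_\eta$ maps onto $H^0(\cO_\Gamma(\eta))$,
which maps onto $H^0(\cO_{Z'}(\eta))$.
\end{proof}

\subsection{Arbitrary local complete intersections}
For the rest of this section $Z\subset X$ is lci of pure dimension $n$ and
codimension $c$. Degrees of subschemes refer to the Segre embedding given by
$\cO(\one)$. Choose $e\in\N^r$ such that $\cG(e)$ is globally generated, for
instance $e=d_0$, and set
\begin{equation}\label{eq:delta}
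\delta=\bigl(\cO(e)^c\cdot\cO(\one)^n\bigr)-\deg Z .
\end{equation}
In projective space, $\delta=e^c-\deg Z$.

By \cite[Theorem 1.2]{BBLSZ2}, Kodaira vanishing holds on the $t$-th thickening
of $Z$ for twists below $-\gamma t$, for some constant $\gamma$. The next
result shows that $\gamma=n\delta$ works. The use of linkage to bound
cohomology is in the spirit of \cite{CU}, but here nothing is assumed about the
singularities.

\begin{proposition}\label{prop:effective}
For $t\ge1$ and $0\le q<n$ one has
\[
H^q\bigl((\cO_X/\cG^t)(-\ell)\bigr)=0\qquad\text{whenever }
\ell\ge\bigl((q+1)t\delta+1\bigr)\one .
\]
\end{proposition}

\begin{proof}
Fix a closed point $x\in X$. General sections $g_1,\dots,g_c$ of $\cG(e)$
generate $\cG$ at $x$. They define a complete intersection $\Gamma\supseteq Z$
of codimension $c$, because $\cG(e)$ has no base points outside $Z$. We claim
that there is a form $h$ of degree $\delta\one$ with
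\begin{equation}\label{eq:link}
h(x)\neq0\qquad\text{and}\qquad h\cG\subseteq\cI_\Gamma .
\end{equation}
The sheaf $\cG/\cI_\Gamma$ is a subsheaf of the Cohen--Macaulay sheaf
$\cO_\Gamma$. So its associated subvarieties $T$ all have dimension $n$, and
none of them contains $x$. If $l_T$ is its length at the generic point of $T$,
then $\sum l_T\deg T=\deg\Gamma-\deg Z=\delta$. For each $T$ there is a form
$h_T$ of degree $(\deg T)\one$ that vanishes on $T$ and not at $x$. Indeed, as
in \cite{Mum}, project the Segre space linearly to $\PP^{n+1}$ from a center
that misses the cone over $T$ with vertex $x$, and pull back the equation of
the image cycle of $T$. The form $h=\prod h_T^{l_T}$ annihilates
$\cG/\cI_\Gamma$ at its associated points, hence everywhere. This proves
\eqref{eq:link}.

Choose finitely many such pairs $(\Gamma_\alpha,h_\alpha)$ so that the
$h_\alpha$ have no common zero on $X$. Let $u_1,\dots,u_n$ be general linear
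combinations of the forms $h_\alpha^t$, and put
\[
\mathcal A_j=\cO_X/(\cG^t,u_1,\dots,u_j),\qquad
\mathcal B_{\alpha,j}=\cO_X/(\cI_{\Gamma_\alpha}^t,u_1,\dots,u_j).
\]
A general member of a base point free system avoids any finite set of scheme
points. So $u_{j+1}$ is a nonzerodivisor on $\mathcal A_j$ and on every
$\mathcal B_{\alpha,j}$.

Starting from \eqref{eq:kod} and cutting by one equation at a time, we get
$H^q(\cO_{\Gamma_\alpha}(-\ell))=0$ for $q<n$ and $\ell\ge\one$. The sheaf
$\mathcal B_{\alpha,0}$ has a filtration whose quotients are sums of sheaves
$\cO_{\Gamma_\alpha}(-ie)$ with $0\le i<t$. Cutting further by $u_1,\dots,u_j$
gives
\begin{equation}\label{eq:B}
H^q(\mathcal B_{\alpha,j}(-\ell))=0\qquad\text{for } q+j<n,\ \ell\ge\one .
\end{equation}
By \eqref{eq:link} we have $h_\alpha^t\cG^t\subseteq\cI^t_{\Gamma_\alpha}$.
Hence multiplication by $h_\alpha^t$ factors as
\[
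\mathcal A_j(-\ell)\longrightarrow\mathcal B_{\alpha,j}(-\ell+t\delta\one)
\longrightarrow\mathcal A_j(-\ell+t\delta\one).
\]
Suppose that $q+j<n$ and $\ell\ge(t\delta+1)\one$. By \eqref{eq:B} every
$h_\alpha^t$ acts as zero on $H^q(\mathcal A_j(-\ell))$, and therefore so does
$u_{j+1}$. The long exact sequence for multiplication by $u_{j+1}$ now gives a
surjection
\[
H^{q-1}(\mathcal A_{j+1}(-\ell+t\delta\one))\longrightarrow
H^q(\mathcal A_j(-\ell)).
\]
Induction on $q$, starting from the trivial case $q=-1$, shows that
$H^q(\mathcal A_j(-\ell))=0$ for $q+j<n$ and $\ell\ge((q+1)t\delta+1)\one$.
The case $j=0$ is the proposition.
\end{proof}

\subsection{Isolated singularities}
For subvarieties of projective space in characteristic zero, the next statement
is contained in \cite[Theorem 1.4]{BBLSZ1}. We need it for products, and the
smooth case of the proof adapts the arguments of \cite{BBLSZ1,EHL}.

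\begin{proposition}\label{prop:isolated}
Suppose that $Z$ is a reduced curve, or that $\operatorname{char}k=0$ and $Z$
has only finitely many singular points. Then $H^q((\cO_X/\cG^t)(-\ell))=0$ for
$t\ge1$, $q+t\le n$ and $\ell\ge\one$.
\end{proposition}

\begin{proof}
For a reduced curve the only case is $H^0(\cO_Z(-\ell))=0$, which is clear. So
assume $\operatorname{char}k=0$. Write $\cN=\cG/\cG^2$ for the conormal bundle.
Since $\cG^a/\cG^{a+1}=\Sym^a\cN$, it suffices to prove
\begin{equation}\label{eq:sym}
H^q(Z,(\Sym^a\cN)(-\ell))=0\qquad\text{for all }\ell\ge\one
\end{equation}
when $q+a\le n-1$.

Suppose first that $Z$ is smooth. We prove \eqref{eq:sym} for all $q<n$ and
$a\ge0$. The Euler sequence has the form
$0\to\Omega_X\to\mathcal E\to\cO_X^r\to0$, where $\mathcal E$ is a sum of line
bundles of multidegree at most $0$. The bundle $\mathcal P=\mathcal E|_Z/\cN$
is an extension of $\cO_Z^r$ by $\Omega_Z$. In characteristic zero there is an
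exact sequence
\[
0\to\Sym^a\cN\to\Sym^a\mathcal E|_Z\to\Sym^{a-1}\mathcal E\otimes\mathcal P
\to\dots\to{\textstyle\bigwedge^a}\mathcal P\to0 .
\]
It is therefore enough that
$H^{q-i}(\Sym^{a-i}\mathcal E\otimes\bigwedge^i\mathcal P(-\ell))=0$ for all
$i$. The bundle in question is filtered by bundles $\Omega_Z^{j}(-\ell')$ with
$j\le i$ and $\ell'\ge\one$. As $(q-i)+j<n$, the Akizuki--Nakano theorem
\cite[Section 4.2]{Laz} gives the vanishing.

Now let $Z$ have isolated singularities, with $n\ge2$. Suppose $q\le n-2$. A
general divisor of degree $\one$ cuts $Z$ in a smooth scheme $Z'$ of dimension
$n-1$, whose conormal bundle is $\cN|_{Z'}\oplus\cO_{Z'}(-\one)$. By the smooth
case, $H^q(Z',(\Sym^a\cN)|_{Z'}(-\ell))=0$ for every $\ell\ge\one$. So the group
in \eqref{eq:sym} is a quotient of the same group with $\ell+j\one$ in place of
$\ell$, for every $j\ge0$. The latter is zero for $j\gg0$, by Serre duality and
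Serre vanishing.

It remains to treat $q=n-1$, where $a=0$. The scheme $Z$ is normal by Serre's
criterion. If $\beta:\widetilde Z\to Z$ is a resolution of singularities, then
$\beta_*\omega_{\widetilde Z}\subseteq\omega_Z$ has finite colength. The
Kawamata--Viehweg theorem \cite[Section 4.3]{Laz} gives
$H^1(\omega_{\widetilde Z}(\ell))=0$. By the Leray spectral sequence,
$H^1(\beta_*\omega_{\widetilde Z}(\ell))=0$. Hence $H^1(\omega_Z(\ell))=0$,
which is dual to the required statement.
\end{proof}

Define $\kappa=0$ if $Z$ is finite or satisfies the hypothesis of
Proposition~\ref{prop:isolated}, and
\[
\kappa=\left\lfloor (n+1)^2/4\right\rfloor\delta
\]
otherwise. If $q+t\le n$, then $(q+1)t\le\lfloor(n+1)^2/4\rfloor$. So in every
case
\begin{equation}\label{eq:kappa}
H^q\bigl((\cO_X/\cG^t)(-\ell)\bigr)=0\qquad\text{for } t\ge1,\ q+t\le n,\
\ell\ge(\kappa+1)\one .
\end{equation}

\section{Effective formulas for the residual resultant}\label{s:comp}

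\subsection{A single determinant over $\PP^1\times\PP^1$}
Let $X=Q$ and $R=k[s,t,u,v]$, where $s,t$ have bidegree $(1,0)$ and $u,v$ have
bidegree $(0,1)$. Write $d_i=(a_i,b_i)$, $d_I=(a_I,b_I)$ and
$\sigma=(\sigma_1,\sigma_2)$. Put $a=\max a_i$ and $b=\max b_i$. In this
subsection we use the bidegrees
\[
\nu=(\sigma_1-a-1,\ b-1),\qquad \mu=(a-1,\ \sigma_2-b-1),
\]
whose sum is $\sigma-(2,2)$.

Both entries of $\nu$ are at least $-1$, and so is the second entry of each
$\nu-d_i$. Both entries of $\nu-\sigma$ are at most $-1$, and so is the first
entry of each $\nu-d_i-d_j$ with $i\ne j$. By the K\"unneth formula,
$H^q(\cO(\nu-d_I))$ can be nonzero only if $|I|-q$ is $0$ or $1$. Collecting
these groups according to $|I|-q$ gives two vector spaces
\begin{align*}
P_0&=R_\nu\ \oplus\ \bigoplus_iH^1(\cO(\nu-d_i))\ \oplus\
      \bigoplus_{i<j}H^2(\cO(\nu-d_i-d_j)),\\
P_1&=\bigoplus_iR_{\nu-d_i}\ \oplus\ \bigoplus_{i<j}H^1(\cO(\nu-d_i-d_j))\
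      \oplus\ R_\mu^*,
\end{align*}
where $R_\mu^*=H^2(\cO(\nu-\sigma))$ by Serre duality. The number
$\dim P_0-\dim P_1=\sum_I(-1)^{|I|}\chi(\cO(\nu-d_I))$ is a third difference of
a quadratic polynomial, so it is zero. The common dimension is
\[
N=\frac12\sum_{I\subseteq\{0,1,2\}}\bigl|(\sigma_1-a-a_I)(b-b_I)\bigr| .
\]

Let $K$ be the Koszul complex of $F_0,F_1,F_2$ on $Q\times\A$, so that
$K_p=\bigoplus_{|I|=p}\cO(-d_I)$. Form the \v Cech double complex of $K(\nu)$
for the four standard charts of $Q$. Denote its \v Cech differential by
$\check d$ and its Koszul differential by $\partial$, with signs chosen so that
they anticommute. For each bidegree $\eta$, split the \v Cech complex of
$\cO(\eta)$ over $k$ into its cohomology and a contractible complex. This can
be done one Laurent monomial at a time. We obtain an inclusion $\iota$ of the
cohomology, a projection $\rho$ onto it, and a homotopy $h$ with
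$1-\iota\rho=\check dh+h\check d$. Define
\begin{equation}\label{eq:M}
M=\rho\,(\partial-\partial h\partial+\partial h\partial h\partial)\,\iota
\ :\ P_1\otimes C\longrightarrow P_0\otimes C .
\end{equation}
In monomial bases this is an $N\times N$ matrix. Each entry has degree at most
one in the coefficients of each $F_i$, and the formula does not involve $Z$.

By the homological perturbation lemma \cite{Cra}, the map
$(1+h\partial)^{-1}\iota$ is a homotopy equivalence from the two-term complex
\eqref{eq:M} to the total \v Cech complex. Thus $M$, placed in cohomological
degrees $-1$ and $0$, computes $R\Gamma(Q\times\A,K(\nu))$. It is a complex of
the kind studied in \cite{WZ}. The equivalence differs from $\iota$ only by
terms that lower the Koszul degree. Consequently the inclusion of the block
$R_\nu$ corresponds to the map of complexes $K_0\to K$, and the projection onto
the block $R_\mu^*$ corresponds to $K\to K_3[3]$.

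\begin{theorem}\label{thm:square}
Let $Z\subset Q$ be a finite lci scheme of length $z$. Let $S$ and $S'$ be sets
of $z$ monomials of bidegrees $\nu$ and $\mu$. Let $M_{S,S'}$ be obtained from
$M$ by deleting the rows indexed by $S$ in the block $R_\nu$ and the columns
indexed by $S'$ in the block $R_\mu^*$. If $S$ and $S'$ restrict to bases of
$H^0(\cO_Z(\nu))$ and $H^0(\cO_Z(\mu))$, then
\[
\det M_{S,S'}=\Res .
\]
Such sets $S,S'$ exist. For every other choice, $\det M_{S,S'}=0$ in $C$.
\end{theorem}

\begin{proof}
We first show that $M$ has rank $N-z$ and that the greatest common divisor of
its minors of order $N-z$ is $\Res$. Let $\mathfrak p\subset C$ be a prime of
height one, and let $D=C_{\mathfrak p}$. A subscript $D$ denotes base change to
$\Spec D$. The set $W\cap(E\times\A)$ is a proper closed subset of $W$, and so
is the locus where $\tau$ is not quasi-finite. Their images have codimension at
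least two in $\A$. Hence $W_D$ is finite over $D$ and disjoint from $E_D$.
Since $Y=\PP(\cG)$, the disjointness says that the $F_i$ span the fiber of
$\cG$ at every point of $Z_D$. By Nakayama's lemma they generate $\cG$ near
$Z_D$. Their zero scheme in $Q_D$ is therefore the disjoint union
$Z_D\sqcup W_D$.

The homology sheaves of $K_D$ are supported on this affine scheme, so they have
no higher cohomology. It follows that
\[
(\coker M)\otimes D\cong\mathbb H^0(K_D(\nu))
\cong H^0(\cO_{Z_D}(\nu))\oplus H^0(\cO_{W_D}(\nu)).
\]
The first summand is free of rank $z$. The second has finite length, equal to
the order of $\Res$ at $\mathfrak p$. The Smith normal form over $D$ now shows
that $M$ has rank $N-z$, and that its minors of order $N-z$ generate the ideal
$(\Res)D$. This proves the first claim.

Next we find relations among the rows. Since the $F_i$ vanish on $Z$, there is
a map of complexes $K\to\cO_{Z\times\A}$. It induces a $C$-linear map
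\[
\varepsilon:P_0\otimes C\longrightarrow\mathbb H^0(K(\nu))\longrightarrow
H^0(\cO_Z(\nu))\otimes C,\qquad \varepsilon M=0 .
\]
On the block $R_\nu$, the map $\varepsilon$ is restriction to $Z$. In
particular its entries on this block are constants.

The relations among the columns come from duality. We have
$K^\vee\cong K(\sigma)[-3]$. Serre duality for $Q\times\A\to\A$ therefore
identifies the $C$-dual of $R\Gamma(K(\nu))$ with $R\Gamma(K(\mu))[-1]$, and so
$\coker M^{T}\cong\mathbb H^0(K(\mu))$. The map $K\to K_3[3]$ dualizes to
$K_0\to K$, up to twist and shift. Thus the block $R_\mu$ of $P_1^*$ maps to
$\mathbb H^0(K(\mu))$ in the natural way. As before we obtain
\[
\varepsilon':P_1^*\otimes C\longrightarrow H^0(\cO_Z(\mu))\otimes C,
\qquad\varepsilon'M^T=0,
\]
and $\varepsilon'$ is restriction to $Z$ on the block $R_\mu$.

Both restriction maps are surjective. Indeed, choose an index at which $a$ is
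attained, and let $i,j$ be the other two. Then $\nu=(a_i+a_j-1,b-1)$ satisfies
the hypotheses of Lemma~\ref{lem:points}. The argument for $\mu$ is symmetric.
So sets $S,S'$ restricting to bases exist.

For such sets, the columns of $\varepsilon$ indexed by $S$ form an invertible
matrix over $k$. The identity $\varepsilon M=0$ then expresses the rows of $M$
indexed by $S$ as $C$-linear combinations of the other rows. Likewise the
columns indexed by $S'$ are $C$-linear combinations of the other columns.
Deleting these rows and columns does not change the ideal of minors of order
$N-z$. This ideal is therefore generated by $\det M_{S,S'}$, and the first
claim gives $\det M_{S,S'}=\Res$.

Finally, suppose that $S$ does not restrict to a basis. Then a nonzero
functional $\phi$ on $H^0(\cO_Z(\nu))$ vanishes on $S$. The row vector
$\phi\varepsilon$ is nonzero because $\varepsilon$ is surjective, and it is a
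relation among the rows outside $S$. Hence $\det M_{S,S'}=0$. The same argument
applies to $S'$.
\end{proof}

\begin{remark}\label{rem:unmixed}
If all $d_i$ equal $(a,b)$, then $P_0=R_{(2a-1,b-1)}$ and
$P_1=R_{(a-1,2b-1)}^*$. So $N=2ab$, the order of Dixon's matrix. Only the last
term of \eqref{eq:M} survives. It is a signed sum of the six maps
$\rho F_ihF_jhF_l\iota$ with $\{i,j,l\}=\{0,1,2\}$, so the entries of $M$ are
alternating trilinear forms in $F_0,F_1,F_2$. The order $2ab-z$ of $M_{S,S'}$
equals the degree of $\Res$ in each $F_i$. No smaller matrix with entries of
degree at most one in each $F_i$ can have determinant $\Res$.
\end{remark}

\begin{alg}[The residual resultant as a determinant]\hfill

\noindent{\bf Input:} the forms $F_0,F_1,F_2$, with finite lci base scheme of
length $z$.
\begin{enumerate}
\item Form the matrix $M$ of \eqref{eq:M}.
\item Delete $z$ rows of the block $R_\nu$ and $z$ columns of the block
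$R_\mu^*$ so that the remaining matrix is nonsingular. These can be found by
Gaussian elimination after specializing at any $f$ with $\Res(f)\neq0$.
\item Return the determinant of the remaining matrix.
\end{enumerate}
\end{alg}

\subsection{Macaulay matrices in any dimension}
We return to an arbitrary product $X$. For any $\nu\in\mathbb Z^r$ consider
\[
\Sigma_\nu:\bigoplus_{i=0}^mR_{\nu-d_i}\otimes C\longrightarrow
H^0(\cG(\nu))\otimes C,\qquad(g_i)\longmapsto\sum g_iF_i .
\]
The ordinary Macaulay matrix is $\Sigma_\nu$ followed by the constant inclusion
$H^0(\cG(\nu))\subseteq R_\nu$, so the two matrices have the same ideals of
minors. Whenever $\Sigma_\nu$ represents $\Res$, the largest nonzero minors of
the Macaulay matrix thus have greatest common divisor $\Res$. One need not know
$H^0(\cG(\nu))$ in advance.

\begin{theorem}\label{thm:macaulay}
Let $Z\subset X$ be lci of pure dimension $n$, and let $\kappa$ be as in
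\eqref{eq:kappa}. Suppose that
\begin{equation}\label{eq:range}
\nu\ge\sigma-d_i-\mm+\kappa\one\qquad\text{for } i=0,\dots,m .
\end{equation}
Then for every $f$ with $\Res(f)\ne0$,
\[
\coker\Sigma_\nu(f)\cong H^0\bigl(\cG^{n+1}(\sigma-\mm-\one-\nu)\bigr)^*,
\]
and $\Sigma_\nu$ represents $\Res$ if and only if this space is zero. In
particular, $\Sigma_\nu$ represents $\Res$ for all
$\nu\ge\sigma-\mm+\kappa\one$.
\end{theorem}

\begin{proof}
Let $c=m-n$ and $\cL=\cO_Y(\nu)(-E)$. For $|I|=p$ we have
$\cL_I=\cO_Y(\nu-d_I)((p-1)E)$. Lemma~\ref{lem:blowup} shows that
$\Sigma_\cL=\Sigma_\nu$. For $p\ge1$, the same lemma and Serre duality on $Y$
give
\begin{equation}\label{eq:dual}
H^q(Y,\cL_I)^*\cong H^{m-q}\bigl(X,\cG^{p-c}(-\ell)\bigr),
\qquad \ell=\nu+\mm+\one-d_I .
\end{equation}
Let $1\le p\le m$ and $q\ge\max\{1,p-1\}$. The set $I$ omits some index, so
\eqref{eq:range} gives $\ell\ge(\kappa+1)\one$. If $p\le c$, the right side of
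\eqref{eq:dual} vanishes by \eqref{eq:kod}. If $p>c$, then by \eqref{eq:kod} it
is a quotient of $H^{m-q-1}((\cO_X/\cG^{p-c})(-\ell))$. This group vanishes by
\eqref{eq:kappa}, because $(m-q-1)+(p-c)\le n$.

Proposition~\ref{prop:criterion} therefore applies. Formula \eqref{eq:dual}
with $p=m+1$ and $q=m$ identifies the cokernel. If $\nu\ge\sigma-\mm$, then the
twist $\sigma-\mm-\one-\nu$ is negative, which gives the last assertion.
\end{proof}

\begin{remark}
Every lci scheme is a disjoint union of schemes of pure dimension.
Lemma~\ref{lem:blowup} is local along $Z$, and the thickenings in
\eqref{eq:kappa} split accordingly. So the theorem and its proof hold for every
lci $Z$, if $n$ and $c$ are read as locally constant functions and $\kappa$ is
the largest of the values for the pieces. The description of the cokernel is a
global relative of the duality for residual intersections in \cite{EU}.
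\end{remark}

\subsection{The exact region over $\PP^1\times\PP^1$}
The degree conditions of \cite[Proposition 2.4]{DS} imply that
\begin{equation}\label{eq:DS}
H^0(\cG(a_i-1,b_i))\ne0\quad\text{and}\quad H^0(\cG(a_i,b_i-1))\neq0
\qquad\text{for } i=0,1,2 .
\end{equation}
Under this condition the inequalities \eqref{eq:range} are also necessary.

\begin{theorem}\label{thm:region}
Let $Z\subset Q$ be a finite lci scheme, let $V_i=H^0(\cG(d_i))$, and assume
\eqref{eq:DS}. For $\nu\in\mathbb Z^2$, the map $\Sigma_\nu$ represents $\Res$
if and only if $\nu\ge d_i+d_j-(1,1)$ for all $i\ne j$ and
$H^0(\cG(\sigma-(2,2)-\nu))=0$.
\end{theorem}

\begin{proof}
Here $n=\kappa=0$. By Theorem~\ref{thm:macaulay}, it suffices to prove the
inequalities when $\Sigma_\nu$ represents $\Res$. Write $\nu=(x,y)$.

By \eqref{eq:DS}, all $a_i$ and $b_i$ are positive, and $D_i$ is the sum of the
class $(1,0)$ and an effective class. As $D_j$ is nef, $D_i\cdot D_j\ge b_j>0$.
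So $\Res$ involves each of the three forms. The same must hold for
$\Sigma_\nu$, and hence $\nu\ge d_i$ for all $i$.

Suppose that an inequality fails. By symmetry we may assume that
$y\le b_0+b_1-2$ and $b_0\le b_1$. Choose nonzero forms
$g\in H^0(\cG(a_0,b_0-1))$ and $g'\in H^0(\cG(a_2-1,b_2))$. After a change of
the coordinates $s,t$, the line $\{t=0\}$ misses $Z$ and $g$ does not vanish
identically on it. Put $f_2=tg'$. Its zero locus on $Y$ is a curve, on which
general $f_0$ and $f_1$ have no common zero. For this choice $\Res(f)\ne0$.

Let a bar denote the substitution $(s,t)=(1,0)$. The binary forms
$\bar f_0,\bar f_1$ have no common zero. So $A=k[u,v]/(\bar f_0,\bar f_1)$ is
Artinian Gorenstein with socle degree $b_0+b_1-2$. The form $\bar g$ has degree
$b_0-1$, so it is nonzero in $A$. Since $b_0-1\le y\le b_0+b_1-2$, there is a
form $w\in k[u,v]$ of degree $y-b_0+1$ with $w\bar g\ne0$ in $A$. As
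$\bar f_2=0$, the form $s^{x-a_0}wg\in H^0(\cG(\nu))$ is not in the ideal
$(f_0,f_1,f_2)$. Thus $\Sigma_\nu(f)$ is not surjective, a contradiction.
\end{proof}

\subsection{Points which are not local complete intersections}
If $\cG$ needs four or more generators at a point of $Q$, then three forms
never generate it, and $\Sigma_\nu(f)$ is never surjective for large $\nu$. The
remedy is to restrict the multipliers to an ideal, as Chen and Wang \cite{CW}
do for syzygy matrices. Write $\overline{\cG^t}$ for the integral closure of
$\cG^t$.

\begin{proposition}\label{prop:nonlci}
Let $Z\subset Q$ be any finite subscheme. If $\nu\ge d_i+d_j-(1,1)$ for all
$i\neq j$ and $\nu\not\le\sigma-(2,2)$, then $\Res$ is represented by
\[
\bigoplus_{i=0}^2H^0(\overline\cG(\nu-d_i))\otimes C\longrightarrow
H^0(\overline{\cG^2}(\nu))\otimes C,\qquad (g_i)\longmapsto\sum g_iF_i .
\]
\end{proposition}

\begin{proof}
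Take for $\pi:Y\to Q$ a sequence of point blow-ups that makes $\cG$ invertible.
Then $R\pi_*\cO_Y=\cO_Q$ and $\pi_*\cO_Y(-tE)=\overline{\cG^t}$. Locally on
$Q$, the sheaf $\cO_Y(-E)$ is a quotient of a sum of copies of $\cO_Y$. Since
$R^2\pi_*=0$, it follows that $R^1\pi_*\cO_Y(-E)=0$.

The displayed map is $\Sigma_\cL$ for $\cL=\cO_Y(\nu)(-2E)$. The bundle
$\cL_{\{i\}}$ has the cohomology of $\overline\cG(\nu-d_i)$. This vanishes in
positive degrees, by Lemma~\ref{lem:points} applied to the other two indices
and because $\nu-d_i\ge-\one$. For $|I|=2$, the bundle $\cL_I=\cO_Y(\nu-d_I)$
has no higher cohomology because $\nu-d_I\ge-\one$. Finally,
$H^2(\cO_Y(\nu-\sigma)(E))$ is a quotient of $H^2(\cO_Y(\nu-\sigma))=0$. Now
apply Proposition~\ref{prop:criterion}.
\end{proof}

\section{Application to tensor product surfaces}\label{s:imp}

Let $p_0,\dots,p_3\in R_{(a,b)}$ define a rational map
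$\lambda:Q\dashrightarrow\PP^3$ whose image closure is a surface
$\Lambda=V(H)$, with $H$ irreducible. Assume, as in \cite[Section 5]{DS}, that
the base scheme $Z$ is finite and lci, and let $z$ be its length. We record
what the case of equal bidegrees in Theorem~\ref{thm:square} gives for the
implicitization algorithm of \cite{DS}. Square matrices of a different kind are
obtained in \cite{BC,CW} under conditions on the syzygies of the $p_i$.

\begin{cor}
Substitute $p_i-x_ip_3$ for $F_i$ in $M$, for $i=0,1,2$, and choose $S,S'$
restricting to bases. Then $M_{S,S'}$ has order $2ab-z$, its entries have
degree at most one in $x_0,x_1,x_2$, and its determinant is
$H(x_0,x_1,x_2,1)^{\deg\lambda}$.
\end{cor}

\begin{proof}
Take $V_i=k^4$, mapping onto the span of $p_0,\dots,p_3$. Then $\A$ is the
space of $3\times4$ matrices. Let $\xi$ be the vector of signed maximal minors.
The matrices of rank three form an open set whose complement has codimension
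two. On it, $\xi$ defines a fiber bundle over $\PP^3$ with smooth irreducible
fibers, and $\tau$ is the pullback along $\xi$ of the morphism $Y\to\PP^3$
induced by $\lambda$. Hence $\Res=H(\xi)^{\deg\lambda}$. By
Remark~\ref{rem:unmixed}, the entries of $M$ are linear forms in $\xi$. The
substitution sends $\xi$ to $\pm(x_0,x_1,x_2,1)$, and
Theorem~\ref{thm:square} gives the result.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}[One reduced point]
Let $Z=V(s,v)$ and $d_i=(1,1)$, as in \cite[Example 6.1]{DS}.
Theorem~\ref{thm:square} gives a $1\times1$ matrix. Its entry is the
determinant of the coefficients of $F_0,F_1,F_2$ in the basis $su,sv,tv$. By
Theorem~\ref{thm:region}, $\Sigma_\nu$ represents $\Res$ exactly for
$\nu\ge(1,1)$.

The edge of the region displayed in \cite[Example 6.1]{DS} requires care. It
admits $\nu=(4,0)$, although the ideal of minors used there is generated in
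bidegree $(1,1)$ and is zero in bidegree $(4,0)$. Our proofs do not use that
region.
\end{example}

\begin{example}[Two points on a ruling]
Let $Z=V(s,uv)$ and $d_i=(1,2)$. The matrices reported in
\cite[Example 6.2]{DS} have sizes $14\times30$ and $8\times12$.
Theorem~\ref{thm:square} gives a determinant of order $2$. This agrees with a
direct computation. Write
$F_i=\alpha_isu^2+\beta_isuv+\gamma_isv^2+\epsilon_ituv$. The four monomials
parametrize a quadric cone birationally, so
\[
\Res=[\beta\gamma\epsilon][\alpha\beta\epsilon]-[\alpha\gamma\epsilon]^2,
\]
where the brackets denote $3\times3$ minors of the coefficient matrix.
\end{example}

\begin{example}[Three incomparable bidegrees]
Let $d_0=(1,3)$, $d_1=(2,2)$ and $d_2=(3,1)$. Then $\nu=\mu=(2,2)$ and $N=10$.
Up to signs,
\[
M=\begin{pmatrix}\Delta&F_1\\ F_1^{T}&0\end{pmatrix},
\]
where $\Delta:R_{(2,2)}^*\to R_{(2,2)}$ is a $9\times9$ block of trilinear
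forms and $F_1$ stands for its column of coefficients. Deleting $z$ rows and
$z$ columns through $\Delta$ gives a determinant of degrees $(8-z,10-z,8-z)$ in
$F_0,F_1,F_2$. These are the degrees predicted by \cite[Proposition 2.7]{DS}.
The order $10-z$ equals the degree in $F_1$, so it is again minimal in the
sense of Remark~\ref{rem:unmixed}.
\end{example}

\begin{example}[The correction term is needed]\label{ex:sharp}
For $d\ge2$ consider Caviglia's ideal \cite[Example 4.2.1]{Cav}
\[
J=(x^d,\ y^d,\ xs^{d-1}-yt^{d-1})\subset k[x,y,s,t],
\]
and let $Z\subset\PP^3$ be the scheme it defines. Along the line $x=y=0$ the
third generator defines a smooth surface, and $Z$ is $d$ times the line on that
surface. So $Z$ is an lci curve of degree $d$, and $(x,y)^d\subseteq\cG$. Take
all $d_i=d+1$ and $V_i=H^0(\cG(d+1))$. The classes $D_i$ are then very ample,
so $\tau(W)$ is a hypersurface. With $e=d$ in \eqref{eq:delta} we get
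$\kappa=d^2-d$. Theorem~\ref{thm:macaulay} shows that
\[
\Sigma_\nu\text{ represents }\Res\text{ for all }\nu\ge d^2+2d .
\]

On the other hand, it does not represent $\Res$ for $d\le\nu\le d^2-2$. To see
this, bigrade the ring by the degrees in $x,y$ and in $s,t$. In bidegree
$(d,j)$ the quotient by $(x^d,y^d)$ has dimension $(d-1)(j+1)$. The multiples
of the third generator span a space of dimension at most $d\max\{0,j-d+2\}$,
which is smaller for $0\le j\le d^2-d-2$. Every form of this bidegree is a
section of $\cG$. Hence $J_\nu\ne H^0(\cG(\nu))$ for $d\le\nu\le d^2-2$. The
space $J_{d+1}$ generates $\cG(d+1)$, so four general members of it give a
point $f$ with $\Res(f)\neq0$. The image of $\Sigma_\nu(f)$ lies in $J_\nu$, so
$\Sigma_\nu(f)$ is not surjective.

Thus Macaulay's degree, which is $4d+1$ here, does not suffice for all lci
schemes. For these curves the bound of Theorem~\ref{thm:macaulay} has the
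correct leading term $d^2$. We do not know the optimal correction term in
higher dimension or codimension.
\end{example}

\begin{thebibliography}{BBLSZ2}

\bibitem[BBLSZ1]{BBLSZ1} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh and
W. Zhang, \emph{Stabilization of the cohomology of thickenings},
Amer. J. Math. 141 (2019); arXiv:1605.09492.

\bibitem[BBLSZ2]{BBLSZ2} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh and
W. Zhang, \emph{An asymptotic vanishing theorem for the cohomology of
thickenings}, Math. Ann. 380 (2021); arXiv:2002.00913.

\bibitem[Bus1]{Bus} L. Bus\'e, \emph{Residual resultant over the projective
plane and the implicitization problem}, Proceedings of ISSAC 2001.

\bibitem[Bus2]{BusT} L. Bus\'e, \emph{\'Etude du r\'esultant sur une
vari\'et\'e alg\'ebrique}, Ph.D. thesis, Universit\'e de Nice, 2001.

\bibitem[BC]{BC} L. Bus\'e and F. Chen, \emph{Determinantal tensor product
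surfaces and the method of moving quadrics}, Trans. Amer. Math. Soc. 374
(2021); arXiv:2006.16655.

\bibitem[BEM]{BEM} L. Bus\'e, M. Elkadi and B. Mourrain, \emph{Resultant over
the residual of a complete intersection}, J. Pure Appl. Algebra 164 (2001).

\bibitem[BMT]{BMT} L. Bus\'e, A. Mantzaflaris and E. Tsigaridas, \emph{Matrix
formulae for resultants and discriminants of bivariate tensor-product
polynomials}, J. Symbolic Comput. 98 (2020).

\bibitem[Cav]{Cav} G. Caviglia, \emph{Koszul algebras, Castelnuovo--Mumford
regularity, and generic initial ideals}, Ph.D. thesis, University of Kansas,
2004.

\bibitem[Cha]{Cha} M. Chardin, \emph{Multivariate subresultants}, J. Pure Appl.
Algebra 101 (1995).

\bibitem[CU]{CU} M. Chardin and B. Ulrich, \emph{Liaison and
Castelnuovo--Mumford regularity}, Amer. J. Math. 124 (2002).

\bibitem[CW]{CW} F. Chen and Y. Wang, \emph{Implicitization of rational
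hypersurfaces by syzygies with respect to coefficient ideals},
arXiv:2606.01415.

\bibitem[Chi]{Chi} E.-W. Chionh, \emph{Rectangular corner cutting and Dixon
$\mathcal A$-resultants}, J. Symbolic Comput. 31 (2001).

\bibitem[CK]{CK} A. Chtcherba and D. Kapur, \emph{Exact resultants for
corner-cut unmixed multivariate polynomial systems using the Dixon
formulation}, J. Symbolic Comput. 36 (2003).

\bibitem[Cra]{Cra} M. Crainic, \emph{On the perturbation lemma, and
deformations}, arXiv:math/0403266.

\bibitem[DS]{DS} E. Duarte and A. Seceleanu, \emph{Implicitization of tensor
product surfaces via virtual projective resolutions}, arXiv:1908.02086.

\bibitem[EHL]{EHL} L. Ein, H. T. H\`a and R. Lazarsfeld, \emph{Saturation
bounds for smooth varieties}, Algebra Number Theory 16 (2022);
arXiv:2104.01218.

\bibitem[EU]{EU} D. Eisenbud and B. Ulrich, \emph{Duality and socle generators
for residual intersections}, J. Reine Angew. Math. 756 (2019).

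\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[GZ]{GZ} F. Groh and M. Zach, \emph{Computing $A$-resultants via direct
images}, arXiv:2602.14657.

\bibitem[KSY]{KSY} D. Kapur, T. Saxena and L. Yang, \emph{Algebraic and
geometric reasoning using Dixon resultants}, Proceedings of ISSAC 1994.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[Mum]{Mum} D. Mumford, \emph{Varieties defined by quadratic equations},
in Questions on algebraic varieties (C.I.M.E., 1969), Cremonese, 1970.

\bibitem[Sza]{Sza} A. Szanto, \emph{Multivariate subresultants using Jouanolou
matrices}, J. Pure Appl. Algebra 214 (2010).

\bibitem[WZ]{WZ} J. Weyman and A. Zelevinsky, \emph{Determinantal formulas for
multigraded resultants}, J. Algebraic Geom. 3 (1994).

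\end{thebibliography}

\end{document}
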